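\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\qed}{\hfill $\Box$}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{\textbf{Real chaos and real entropy of difference equations arising from rank 2 cluster algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real solutions of the difference equations
\begin{align*}
x_{n-1}x_nx_{n+1}=x_{n-1}+x_n^{\beta-1}+x_{n+1}
\end{align*}
are studied. Their topological entropy is proved to be positive exactly when $\beta\geq5$, with a lower bound independent of $\beta$.
Although the algebraic entropy diverges as $\beta\to\infty$, the real entropy stays bounded.
Along even $\beta$ it converges to $\log\lambda$ with $\lambda^3=\lambda^2+\lambda+1$, and along odd $\beta$ to $\log\lambda$ with $\lambda^7=\lambda^4+\lambda^3+1$.
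Real chaos is moreover decided for every rank 2 cluster algebra: the mutations of type $(\beta,\gamma)$ have positive real entropy if and only if $\beta\gamma\geq5$, at least one of $\beta,\gamma$ is odd, and neither equals $2$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Seed mutations of cluster algebras \cite{FZ02,BFZ05} supply many birational maps whose algebraic entropy \cite{BV99} can be found exactly \cite{HLK19,IK19,IK24}.
In rank 2 they form the system
\begin{align}
z_{n-1}z_n=1+x_n^\beta,\qquad x_nx_{n+1}=1+z_n^\gamma,
\label{eq:cluster}
\end{align}
where $\beta$ and $\gamma$ are positive integers.
Nobe and Matsukidaira \cite{NM19} reduced the case $\gamma=1$ to
\begin{align}
x_{n-1}x_nx_{n+1}=x_{n-1}+x_n^{\beta-1}+x_{n+1}.
\label{eq:main}
\end{align}
They found that its algebraic entropy is positive exactly for $\beta\geq5$, and reported numerical evidence of chaos in the real plane.
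Recently Grigorev, Kalidindi, Quintero Santander and Roeder \cite{GKQR26} settled the complex side of the problem.
For $\beta\gamma\geq5$ they proved that there is no rational conserved quantity, and that the topological entropy on the complex projective plane equals the algebraic entropy
\begin{align}
\log\frac{\beta\gamma-2+\sqrt{\beta\gamma(\beta\gamma-4)}}{2}.
\label{eq:alg}
\end{align}

These results bound the entropy of the real solutions from above only.
The real entropy of a birational map can be smaller than the complex one, and is usually much harder to find \cite{AABHM99,Moncet12,DK17}.
As far as we know, the chaos observed in \cite{NM19} has not been proved.

In this paper we determine exactly when the real entropy $h(\beta,\gamma)$ of \eqref{eq:cluster} is positive (proposition \ref{prop:class} and table \ref{tab:class}).
The answer differs from the complex one: infinitely many types have positive algebraic entropy and no real chaos.
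The equation \eqref{eq:main}, however, is chaotic for every $\beta\geq5$.
We construct its chaotic solutions with prescribed itineraries, and deduce that it has no real-analytic conserved quantity.

We then find the real counterpart of \eqref{eq:alg} for the equation \eqref{eq:main} in the limit of large $\beta$.
The quantity \eqref{eq:alg} grows like $\log\beta$, whereas $h(\beta,1)$ tends to $\log1.839\ldots$ along even $\beta$ and to $\log1.288\ldots$ along odd $\beta$ (proposition \ref{prop:limit}).
The construction of solutions is in the spirit of the anti-integrable limit of Aubry and Abramovici \cite{AA90}.
The matching upper bound takes more work, because it has to cover the non-hyperbolic orbits as well.

Section \ref{sec:setup} defines the real entropy and collects the basic identities.
Section \ref{sec:chaos} gives the classification, and section \ref{sec:limit} the two limits.
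Section \ref{sec:CR} lists what remains open.

\section{From cluster algebras to real dynamical systems}\label{sec:setup}
\subsection{Real entropy}
The rank 2 cluster algebra is the ring generated by all the variables $x_n,z_n$ of \eqref{eq:cluster}.
By \cite{BFZ05}, it is the coordinate ring of the irreducible surface
\begin{align*}
U=\{(z_{-1},x_0,z_0,x_1)\in\C^4\ |\ z_{-1}z_0=1+x_0^\beta,\ x_0x_1=1+z_0^\gamma\}.
\end{align*}
The composition of the two mutations is the automorphism $\varphi$ of $U$ which shifts $n$ by one.
We identify a point of $U$ with its \emph{orbit}, that is, with the values of all the $x_n$ and $z_n$ at it, and we call the indices $n$ \emph{sites}.

The \emph{real entropy} $h(\beta,\gamma)$ is the supremum of the topological entropies of $\varphi$ on compact invariant subsets of $U(\R)$.
It is symmetric in $\beta$ and $\gamma$.

\subsection{The difference equation}
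Let $\gamma=1$, and put $d=\beta-1$ and $p_n=-z_n=1-x_nx_{n+1}$.
Every orbit satisfies \eqref{eq:main} and
\begin{align}
p_{n-1}p_n&=1+x_n^\beta,\label{eq:A}\\
p_nx_{n+2}&=-x_n-x_{n+1}^d,\label{eq:B}\\
x_{n+2}&=-x_{n+1}^d\,p_{n-1}-x_n\sum_{k=0}^{d-1}(x_nx_{n+1})^k.\label{eq:C}
\end{align}
Indeed, \eqref{eq:A} is \eqref{eq:main} multiplied by $x_n$, \eqref{eq:B} is \eqref{eq:main} at the site $n+1$, and \eqref{eq:C} multiplied by $p_n$ is \eqref{eq:B}.
The mirror images of these identities under $x_n\mapsto x_{-n}$ hold too.
Conversely, a solution of \eqref{eq:main} with all $p_n\neq0$ is an orbit.

For a bounded real orbit, $M=\sup|x_n|$ satisfies
\begin{align}
M^d\leq M^3+2M.\label{eq:bound}
\end{align}
Hence for $\beta\geq5$ the bounded real orbits form a compact set $K_\beta$, and $h(\beta,1)$ is the entropy of $\varphi$ on $K_\beta$.

\subsection{Construction of solutions}
We shall produce orbits by the Poincar\'e--Miranda principle in the following form.
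Let $G_i$ be continuous functions on a countable product of compact intervals $I_i$.
Suppose that $G_i\leq0$ whenever the $i$-th coordinate is at one end of $I_i$, and $G_i\geq0$ whenever it is at the other.
Then the $G_i$ have a common zero.
To see this, change signs so that $G_i\leq0$ at the lower end.
Then apply the Schauder--Tychonoff theorem to the map which sends each coordinate $\xi_i$ to the point of $I_i$ nearest to $\xi_i-G_i(\xi)$.

\section{Chaotic and non-chaotic difference equations}\label{sec:chaos}
\subsection{Explicit symbolic dynamics}
We begin with the equation \eqref{eq:main}.

\begin{proposition}\label{prop:explicit}
For every $\beta\geq5$ there is a compact invariant set $\Lambda\subset K_\beta$ on which all $p_n>0$, and whose entropy exceeds $\log1.38$ if $\beta$ is even and $\log1.15$ if $\beta$ is odd.
\end{proposition}

(Proof)\quad
\emph{Even $\beta$.}
Here $d\geq5$ is odd, and for $w_n=(-1)^nx_n$ the equation reads
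\begin{align*}
G_n:=w_n^d-w_{n-1}-w_{n+1}-w_{n-1}w_nw_{n+1}=0.
\end{align*}
Mark a bi-infinite set of sites whose gaps have lengths at least $4$, and give the gaps alternating signs.
Let $w_n$ range over $[-\frac13,\frac13]$ at a marked site, over $\pm[\frac67,\frac65]$ next to a marked site, and over $\pm[2^{1/d},\sqrt2]$ elsewhere.
Since $G_n$ is odd, it suffices to check the following ends.
\begin{itemize}
\item At a marked site the neighbours are $y$ and $-y'$ with $y,y'\in[\frac67,\frac65]$.
For $w_n=\frac13$ we get $G_n>yy'(\frac13+\frac1y-\frac1{y'})\geq0$.
\item For $w_n=\frac65$ we get $G_n\geq(\frac65)^5-\frac13-\frac75\sqrt2>0$.
For $w_n=\frac67$ we get $G_n\leq(\frac67)^d+\frac13-\frac57\,2^{1/d}$.
This is negative for $d=5$, and also for $d\geq7$ since $(\frac67)^7<\frac8{21}$.
\item For $w_n=\sqrt2$ we get $G_n\geq2^{d/2}-4\sqrt2\geq0$.
For $w_n=2^{1/d}$ we get $G_n\leq2-\frac{12}7-\frac{36}{49}<0$.
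\end{itemize}
So every marking is realized by a solution, and $p_n=1+w_nw_{n+1}\geq\frac35$.
Let $\Lambda$ be the closure of the set of these solutions and their shifts.
The marking depends continuously on the point of $\Lambda$.
The shift on markings has entropy $\log\lambda$ with $\lambda^4=\lambda^3+1$, and $\lambda>1.38$.

\emph{Odd $\beta$.}
Here $d\geq4$ is even. Put $m_*=2^{-1/d}>0.84$. We first show that
\begin{align}
m_*(2-y)+2y^d\geq1\qquad(0\leq y\leq1).\label{eq:ineq}
\end{align}
If $y/m_*\leq1-(1/m_*-1)^2$, the first term is at least $1$.
Otherwise $y/m_*\geq1-d^{-2}$, because $2^{1/d}-1\leq1/d$.
Then $2y^d\geq1-1/d\geq\frac34$, while the first term is at least $m_*$.

Mark a bi-infinite set of sites with gaps of lengths $3$ and $4$, no two gaps of length $4$ being adjacent.
At a marked site the unknown $x_n=m$ ranges over $[m_*,\frac43]$ if the site bounds a gap of length $4$, and over $[m_*,\frac75]$ otherwise.

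Fill a gap of length $3$ as $(m,-y,-y',m')$, where $y\in[\frac12,1]$ is unknown and $y'=(m+y^d)/(1+my)$ is given by \eqref{eq:B}.
We have $y'\geq\frac12$ by \eqref{eq:ineq}, and $y'\leq1$ since $m\leq1+y$.
To $y$ we attach the equation \eqref{eq:C}, namely
\begin{align*}
X:=y\sum_{k=0}^{d-1}(yy')^k-(y')^d(1+my)=m'.
\end{align*}
For $y=\frac12$ we have $X=(1-2(y')^d)/(2-y')\leq m_*$ by \eqref{eq:B} and \eqref{eq:ineq}.
For $y=1$ we have $X=d-1-m\geq\frac85>m'$.

Fill a gap of length $4$ as $(m,-s,-\mu,-s',m')$, where $s,s'\in[0,\frac12]$ are unknown.
Let $\mu\in[0,1]$ be the root of $\mu^d+ss'\mu=s+s'$, which is \eqref{eq:main} at the middle site.
To $s$ we attach \eqref{eq:main} at its own site, $G:=\mu-s^d-m(1-s\mu)=0$, and likewise for $s'$.
For $s=0$ we have $\mu\leq m_*$, so $G\leq0$.
For $s=\frac12$ we have $\mu\geq m_*$, so $G\geq\frac53m_*-\frac1{16}-\frac43>0$.

A marked site has neighbours $-a$ and $-a'$ with $a,a'\in[0,1]$ and $\max(a,a')\geq\frac12$.
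Its equation is $m^d-a-a'-aa'm=0$.
The left-hand side is at most $0$ for $m=m_*$, and at least $(\frac75)^4-\frac{17}5>0$ for $m=\frac75$.
If the site bounds a gap of length $4$, it is at least $(\frac43)^4-\frac{13}6>0$ for $m=\frac43$.

So every marking is realized, and the solutions obtained form a compact invariant set $\Lambda$.
Since $y=1$ never solves its equation, all $p_n$ are positive on $\Lambda$.
The marked sites are those with $x_n\geq m_*$, and the others have $x_n\leq0$.
The markings are the concatenations of blocks of lengths $3$ and $7$.
Their entropy is $\log\lambda$ with $\lambda^7=\lambda^4+1$, and $\lambda>1.15$.
\qed

\begin{remark}\normalfont
For $\beta\leq4$ the equation \eqref{eq:main} has a conserved quantity which is analytic on the connected domain $x_0x_1<1$ \cite{NM19}.
For $\beta\geq5$ every real-analytic conserved quantity on this domain is constant.
Indeed, by Katok's theorem \cite[Theorem S.5.9]{KH95}, positive entropy gives a hyperbolic horseshoe in any neighbourhood of $\Lambda$.
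A conserved quantity takes a single value on the horseshoe.
By analyticity it takes this value on each local unstable curve, and these curves accumulate on one another.
\end{remark}

\subsection{Classification in rank 2}
We now treat all the types $(\beta,\gamma)$.
Homoclinic points will be found by reversibility, as Devaney \cite{Devaney84} did for the H\'enon map.
That separatrices cannot coincide is Ushiki's theorem \cite{Ushiki80} in the case of $\C^2$; we include a proof for $U$.

\begin{proposition}\label{prop:class}
We have $h(\beta,\gamma)>0$ if and only if $\beta\gamma\geq5$, at least one of $\beta,\gamma$ is odd, and neither equals $2$.
\end{proposition}

\begin{table}[htbp]\centering
\caption{Algebraic and real entropy, up to exchanging $\beta$ and $\gamma$.}\label{tab:class}
\begin{tabular}{lcc}
\hline
Type&Algebraic entropy&Real entropy\\
\hline
$\beta\gamma\leq4$&$0$&$0$\\
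$\beta\gamma\geq5$, both even&$+$&$0$\\
$\beta=2$, $\gamma\geq3$ odd&$+$&$0$\\
$\beta\geq5$, $\gamma=1$&$+$&$+$\\
$\beta\geq3$, $\gamma\geq3$ odd&$+$&$+$\\
\hline
\end{tabular}
\end{table}

(Proof)\quad
\emph{Zero entropy.}
For $\beta\gamma\leq3$ the map is periodic.
For $(\beta,\gamma)=(4,1)$ the function $H=(x_0^2+x_1^2)/z_0=x_1^2z_{-1}-x_0^2(z_0+2)$ is regular and conserved, and $x_{n-1}+x_{n+1}=Hx_n$.
On each level of $H$ the dynamics is therefore linear, so every compactly supported ergodic measure has zero entropy.

For a bounded real orbit put $X=\sup|x_n|$ and $Z=\sup|z_n|$.
If $\beta$ and $\gamma$ are even, then $Z^2\geq1+X^\beta$ and $X^2\geq1+Z^\gamma$, which is impossible.
If $\beta=2$ and $\gamma\geq3$ is odd, then $Z^\gamma\leq1+X^2\leq Z^2$.
Hence $X=0$, and the only bounded orbit is a fixed point.

By proposition \ref{prop:explicit}, it remains to treat $\beta,\gamma\geq3$ with $\gamma$ odd.

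\emph{A saddle.}
Put $\sigma=(-1)^\beta$.
Let $w_n=(-1)^nx_n$ if $\sigma=1$, and $w_n=-x_n$ if $\sigma=-1$.
Then $p_n:=1+\sigma w_nw_{n+1}=-z_n^\gamma$ satisfies
\begin{align}
p_{n-1}p_n=(1+\sigma w_n^\beta)^\gamma,\qquad
p_{n-1}w_{n+1}=-w_{n-1}+G(w_n),\label{eq:w}
\end{align}
where $G(w)=\sigma((1+\sigma w^\beta)^\gamma-1)/w=O(w^2)$.
The pair $(w_0,w_1)$ is a real-analytic chart of $U(\R)$ where $p_0>0$.
The shift $g$ of $(w_n)$ equals $\varphi$ if $\sigma=-1$.
If $\sigma=1$, it is $\varphi$ composed with the commuting involution $\iota:(x_n)\mapsto(-x_n)$.
So it suffices to prove that $g$ has positive entropy.

The difference $(1+\sigma w^2)^2-(1+\sigma w^\beta)^\gamma$ has opposite signs near the two ends of $(0,1)$.
Its least positive zero $w_*<1$ gives a fixed point $P$ of $g$.
The linearized equation at $P$ is $\delta_{n-1}+\delta_{n+1}=T\delta_n$, where
\begin{align*}
\frac{T+2}4=\frac{\beta\gamma w_*^{\beta-2}(1+\sigma w_*^2)}{4(1+\sigma w_*^\beta)}=\frac{E(w_*^\beta)}{E(w_*^2)},\qquad
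E(s)=\frac{s\,|\log s|}{(1+\sigma s)\,|\log(1+\sigma s)|}.
\end{align*}
The function $E$ is strictly decreasing on $(0,1)$, being a product of two positive decreasing factors.
These are $|\log s|$ and $s/((1+s)\log(1+s))$ if $\sigma=1$, and $|\log s|/(1-s)$ and $s/|\log(1-s)|$ if $\sigma=-1$.
Hence $T>2$, and $P$ is a saddle with eigenvalues $\kappa>1$ and $1/\kappa$.
One of its unstable branches consists of the orbits $w_n=W(\tau+n)$, where $W$ is analytic on $\R$ and $W(\tau)=w_*-\kappa^\tau+O(\kappa^{2\tau})$ as $\tau\to-\infty$.

\emph{The branch crosses a symmetry line.}
We claim that either $W(\tau+1)-W(\tau)$ changes sign at a point where $p_0>0$, or else $\sigma=1$ and $W$ changes sign.
By \eqref{eq:w}, $p_0>0$ on the whole branch if $\sigma=1$.
If $\sigma=-1$, then $p_0>0$ up to and including the first sign change of $W(\tau+1)-W(\tau)$, since $W<1$ until then.

If the claim fails, $w_n=W(n)$ is therefore non-increasing with all $p_n>0$.
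It is also non-negative.
For $\sigma=1$ this is assumed.
For $\sigma=-1$ we have $G(w)>0$ when $w<0$, so two consecutive negative terms would be followed by a positive one.
Thus $w_n$ tends to a constant solution in $[0,w_*)$, which must be $0$.
Now $w_{n-1}\leq G(w_n)=O(w_{n-1}^2)$ forces the orbit to land on the fixed point $0$.
This is impossible since $g$ is invertible, and the claim follows.

The lines $w_0=w_1$ and (for $\sigma=1$) $w_0=0$ are the fixed curves of the involutions $(w_n)\mapsto(w_{1-n})$ and $(w_n)\mapsto(-w_{-n})$, which reverse $g$.
The involution in question takes our branch to a stable branch of $P'=P$ or $P'=\iota P$, respectively.
Near the crossing point, choose analytic coordinates in which it is $(a,b)\mapsto(a,-b)$.
The branch is either a graph $a=f(b)$, or a graph $b=f(a)$ with $f$ changing sign.
In both cases it crosses its mirror image topologically, unless the two share an arc.

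\emph{They do not share an arc.}
The complex unstable manifold of $P$ and the complex stable manifold of $P'$ are parametrized by injective entire immersions $\xi,\xi':\C\to U\subset\C^4$ with $\xi(0)=P$ and $\xi'(0)=P'$.
A common arc gives an irreducible curve in the closed analytic set $\{\xi(s)=\xi'(s')\}\subset\C^2$.
Both projections are injective on this curve, so it is the graph of a univalent function $f$ on a domain $\Omega\subset\C$.
As the graph is closed, $f\to\infty$ at every finite boundary point of $\Omega$.
By Rad\'o's theorem applied to $1/f$, the function $f$ is meromorphic on $\C$, and hence is a M\"obius map.
If $f(\infty)$ is finite, then $\xi=\xi'\circ f$ is bounded, which is absurd.
Otherwise $f$ is affine, so $P=P'$ and the stable and unstable directions agree, which is absurd too.

Burns and Weiss \cite{BW95} proved that a surface diffeomorphism has a compact invariant set of positive entropy if the stable and unstable curves of a saddle have a homoclinic topological crossing.
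If $P'=P$ we apply this on the smooth part of $U(\R)$.
If $P'=\iota P$ we apply it on the quotient of $\{p_0>0\}\setminus\{w_0=w_1=0\}$ by $\iota$, and take the preimage of the resulting set.
\qed

\section{Real entropy for large $\beta$}\label{sec:limit}
We return to the equation \eqref{eq:main}.
Put $q=2$ for even $\beta$ and $q=4$ for odd $\beta$, and let $\lambda_q$ be the positive root of
\begin{align*}
\lambda^{2q-1}=\lambda^q+\lambda^{q-1}+1.
\end{align*}
Thus $\lambda_2=1.839\ldots$ is the tribonacci constant and $\lambda_4=1.288\ldots$.

\begin{proposition}\label{prop:limit}
As $\beta\to\infty$ with fixed parity, $h(\beta,1)\to\log\lambda_q$.
In particular $\sup_\beta h(\beta,1)<\infty$.
\end{proposition}

The proof occupies this section.
The idea is that $x_n^\beta$ is negligible unless $|x_n|$ is very close to $1$.
An orbit thus consists of free flights between visits to $\pm1$, and only certain flight lengths are possible.

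Call a sequence of lengths \emph{admissible} if each term equals $q$ or is congruent to $-1$ modulo $q$, and no two consecutive terms equal $q$.
Such a sequence is made of blocks, each consisting of one length $\equiv-1$ optionally followed by $q$.
The generating function of the blocks is
\begin{align}
\frac{\zeta^{q-1}}{1-\zeta^q}(1+\zeta^q),\label{eq:gf}
\end{align}
and it equals $1$ at $\zeta=1/\lambda_q$.
Throughout the section $\beta$ is large and $t_n=|x_n|^\beta$.

\subsection{The lower bound}\label{subsec:lower}
Let $P_r\in(1,2]$ be the root of $(P-1)P^r=1$; it decreases with $r\geq0$.
Fix $r_0\geq1$, put $\tau=(P_{r_0}-1)/2$, and fix $\eta>0$ small in terms of $r_0$.
Mark a bi-infinite set of sites with admissible gaps, those of odd length being at most $2r_0+1$ long.

At each marked site take an unknown $t\in[\tau,4]$ and put $x_n=\pm t^{1/\beta}$.
The sign is multiplied by $(-1)^{r+1}$ across a gap of length $2r+1$, and by $(-1)^{q/2}$ across a gap of length $q$.
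For odd $\beta$ these factors equal $1$, and we take all the signs positive.

In a gap $[0,k]$ with $k\geq2$, take $p=p_0$ as an unknown.
Put $x_1=(1-p)/x_0$ and compute $x_2,\ldots,x_k$ from \eqref{eq:B}.
The equation attached to $p$ requires the computed $x_k$ to equal the value at the next marked site, whose modulus is $1+o(1)$.
The following estimates come from \eqref{eq:A} and \eqref{eq:B} by induction along the gap, uniformly as $\beta\to\infty$.
\begin{itemize}
\item For $k=2r+1$ let $p\in[P_r-\eta,P_r+\eta]$.
Then $x_{2j}=(-1/p)^jx_0+o(1)$ and $x_{2j+1}=(1-p)(-p)^jx_0+o(1)$.
The interior moduli are bounded by a constant less than $1$, and $|x_k|=(p-1)p^r+o(1)$.
\item For $k=2$ let $p\in[1-\eta,1+\eta]$.
Then $x_1=O(\eta)$ and $x_2=-x_0/p+o(1)$.
\item For $k=4$ let $p\in[1+\beta^{-1}\log(1/\eta),1+\eta]$.
Then $x_1,x_3=O(\eta)$, $x_2<0$, $t_2=t_0p^{-\beta}(1+o(1))\leq5\eta$, and $x_4=p^{-2}(1-t_2)^{-1}+o(1)$.
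We have $t_2\geq\tau\eta/2$ at the lower end of the interval, and $t_2=o(1)$ at the upper end.
\end{itemize}
In each case the computed $x_k$ has the prescribed sign.
At the two ends of the interval for $p$, its modulus lies on opposite sides of $1$ and is bounded away from $1$.

To the unknown $t$ at a marked site $n$ we attach the equation $p_{n-1}p_n-1=t$.
Each of the two factors is $P_r+O(\eta)$ if its gap has length $2r+1$, and $1+O(\eta)$ if its gap has length $q$.
By admissibility, the left-hand side always lies in $(\tau,4)$.

The Poincar\'e--Miranda principle now realizes every marking by a solution with all $p_n>0$.
Marked sites have $t_n\geq\tau$ and the others have $t_n\leq\tau/2$, so the marking depends continuously on the orbit.
Hence $h(\beta,1)$ is at least the entropy of the shift on markings.
Letting $r_0\to\infty$ and using \eqref{eq:gf}, we obtain $\liminf h(\beta,1)\geq\log\lambda_q$.

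\subsection{Structure of bounded orbits}
From now on all orbits lie in $K_\beta$.
The letters $C$ and $c$, and the constants implied by $O$, are absolute.
By \eqref{eq:bound} we have $|x_n|^d\leq3+o(1)$, and
\begin{align}
|x_n|\leq1+2/\beta,\qquad t_n\leq4,\qquad 1/10<p_n<3.\label{eq:apriori}
\end{align}
Only $p_n>1/10$ needs an argument.
If $x_nx_{n+1}\geq9/10$, the last term of \eqref{eq:C} has modulus at least $9-o(1)$.
The moduli of the other two terms add up to at most $7+o(1)$, a contradiction.

Put $\ell=\lceil(\log\beta)^2\rceil$ and $N=\ell^8$. We call a site $n$
\begin{itemize}
\item a \emph{hit} if $t_n\geq\beta^{-1/2}$;
\item \emph{warm} if $t_n\geq1/(\beta\ell^3)$, and \emph{cold} otherwise;
\item \emph{active} if it is warm and $x_n^\beta>0$.
\end{itemize}
At a warm site $|x_n|=1+O(\beta^{-1}\log\beta)$.

\begin{lemma}\label{lem:active}
Every hit is active. Every warm site is active or lies at distance $2$ from an active site.
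\end{lemma}

(Proof)\quad
Let $\beta$ be odd, and let $0$ be warm with $x_0<0$.
By \eqref{eq:A} and mirror symmetry we may assume $p_0\leq1-t_0/2$.
Then $0<x_0x_1<9/10$, so $|x_1|<0.91$, and \eqref{eq:B} gives $x_2\geq|x_0|(1+t_0/3)$.
Hence $2$ is active, and \eqref{eq:apriori} gives $t_0=O(\beta^{-1}\log\beta)$.
\qed

\begin{lemma}\label{lem:flight}
Let $0$ and $k$ be active, where $0<k\leq N$, with no hit strictly between them. Put $p=p_0$.
\begin{enumerate}
\item[(a)] If $k=2r+1$, then $k\equiv-1\pmod q$, $p>1$, and $x_0x_k$ has the sign $(-1)^{r+1}$.
Up to errors $O(e^{-\sqrt\beta})$ we have, for $0\leq j\leq r$,
\begin{align*}
x_{2j}=(-1/p)^jx_0,\qquad x_{k-2j}=(-1/p)^jx_k,\qquad p-1=p^{-r}|x_0x_k|.
\end{align*}
\item[(b)] If $k$ is even, then $k\leq\ell^7$. If moreover $0$ and $k$ are hits, then $k=q$.
\end{enumerate}
\end{lemma}

(Proof)\quad
For $k=1$ the inequality $p>1/10$ forces $x_0x_1<0$, so $\beta$ is even and (a) holds.
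Let $k\geq2$ and put $\omega=\beta^{-2/5}$.
At interior sites $|x_n|^d=O(\beta^{-1/2})$.
Thus \eqref{eq:A} gives $p_j=p^{(-1)^j}(1+O(N\beta^{-1/2}))$ for $0\leq j<k$.
Also, \eqref{eq:B} with $|x_2|\leq1+2/\beta$ gives $p\geq1-O(\beta^{-1/2})$.
Errors are therefore amplified only by a bounded factor when \eqref{eq:B} is iterated, and
\begin{align}
x_{2j}=(-1/p)^jx_0+O(\omega)\qquad(0\leq2j\leq k).\label{eq:free}
\end{align}

(a) From $p_{2r}=1-x_{2r}x_k$ we get $p-1=-(-1/p)^rx_0x_k+O(\omega)$.
If $p\leq1+1/(2N)$, the left-hand side is $o(1)$ and the right-hand side has modulus at least $1/2$.
So $p>1+1/(2N)$, and the sign of $x_0x_k$ follows.
For odd $\beta$ both $x_0$ and $x_k$ are positive, so $r$ is odd.
By \eqref{eq:free} and its mirror image at $k$, every interior site has $|x_n|\leq1-1/(3N)$.
Hence $|x_n|^d\leq e^{-d/(3N)}$ there, and repeating the estimates with this bound gives the stated errors.

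(b) Now \eqref{eq:free} gives $p^{k/2}=1+O(\omega)$.
Hence all $p_j=1+O(\omega)$, and $|x_n|=1+O(\omega)$ for even $n$.
The signs alternate on the even sites, so $q$ divides $k$.
For odd $n$ we have $x_n=(1-p_{n-1})/x_{n-1}=O(\omega)$, so that $|x_n|^d\leq e^{-\beta}$.
Therefore, for even $n$ with $0\leq n<k$,
\begin{align}
p_n=|x_n/x_{n+2}|+O(e^{-\beta}),\qquad p_{n+1}=1/p_n+O(e^{-\beta}),\qquad t_n\geq e^{-C\beta\omega}.\label{eq:even}
\end{align}

Let $n$ be a multiple of $q$ with $0<n<k$, and put $t=t_n=x_n^\beta$.
By \eqref{eq:A} and mirror symmetry we may assume $P:=p_n\geq\sqrt{1+t}$.
We neglect errors $O(\beta e^{-\beta})$, which are $o(t^2)$.
If $q=2$, then $|x_n/x_{n+2}|=P$.
If $q=4$, then $x_{n+2}^\beta=-tP^{-\beta}$ and $p_{n+2}=P(1-tP^{-\beta})$, so
\begin{align*}
|x_n/x_{n+4}|=P^2-tP^{2-\beta}\geq1+t\left(1-(1+t)^{1-\beta/2}\right).
\end{align*}
In both cases $|x_n/x_{n+q}|\geq1+ct\min(1,\beta t)$. Hence
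\begin{align}
\min(t_{n-q},t_{n+q})\leq t_n\exp\left(-c\beta t_n\min(1,\beta t_n)\right).\label{eq:descent}
\end{align}

The minimum of $t_0,t_q,\ldots,t_k$ is thus attained only at the ends.
If both ends are hits, all these sites are hits, and so $k=q$.
In general they are all warm, so the factor in \eqref{eq:descent} is at most $\exp(-c\ell^{-6})$.
Start from a middle term and move repeatedly to the smaller neighbour.
It takes at least $k/(2q)-1$ steps to reach an end, while $\log t_n$ can fall by $O(\log\beta)$ only.
Hence $k=O(\ell^6\log\beta)$, and $k\leq\ell^7$.
\qed

Call a gap between consecutive hits \emph{short} if its length is at most $N$.
Given two orbits, we write $\Delta$ for the difference of corresponding quantities.

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item[(a)] The lengths of consecutive short gaps form an admissible sequence.
\item[(b)] Suppose that $[0,k]$ is a short gap of two orbits with the same sign of $x_0$.
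Then they have the same sign of $x_k$, and for $0\leq j\leq k$
\begin{align*}
|\Delta x_j|\leq CN\left(|\Delta x_0|+|\Delta x_k|+e^{-\sqrt\beta}\right).
\end{align*}
\item[(c)] An interval of length at most $N$ without hits contains $O(\ell^7)$ warm sites.
\end{enumerate}
\end{lemma}

(Proof)\quad
(a) The possible lengths are given by lemmas \ref{lem:active} and \ref{lem:flight}.
In a gap of length $4$, \eqref{eq:A} and \eqref{eq:even} show that $\mu=|x_2|$ satisfies
\begin{align}
\mu^2=x_0x_4(1-\mu^\beta)+O(e^{-\beta}).\label{eq:mu}
\end{align}
It follows that $\mu=1+O(\beta^{-1}\log\beta)$: use \eqref{eq:mu} if $\mu^\beta\leq1/\beta$, and take the $\beta$-th root otherwise.
By \eqref{eq:even}, in a gap of length $q$ all $p_j$ are therefore $1+O(\beta^{-1}\log\beta)$, for both values of $q$.
By \eqref{eq:A}, two such gaps cannot meet at a hit.

(b) For odd $k$, the function $p-1-p^{-r}s$ has derivative at least $1$ in $p$, and derivative of modulus at most $1$ in $s$.
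So, up to the error terms, $p$ is a Lipschitz function of $s=|x_0x_k|$, and lemma \ref{lem:flight}(a) gives the estimate.
For $k=4$, \eqref{eq:mu} likewise makes $\mu$ a Lipschitz function of $x_0x_4$.
For $k=q$, the odd sites are then given by \eqref{eq:even} and $x_{n+1}=(1-p_n)/x_n$.
The signs were determined in the proof of lemma \ref{lem:flight}.

(c) By lemma \ref{lem:flight}(b), any two active sites of the same parity in the interval are at most $\ell^7$ apart.
Lemma \ref{lem:active} accounts for the other warm sites.
\qed

\begin{lemma}\label{lem:cold}
If the sites $1,\ldots,k$, with $k\leq\ell$, are cold for two orbits, then $|\Delta x_k|\leq C\ell^2(|\Delta x_0|+|\Delta x_1|)$.
\end{lemma}

(Proof)\quad
Put $s=1/\ell$, $D_j=|\Delta x_j|/(|x_j|+s)$ and $Q_j=|\Delta\log p_j|/s^2$, where $x_j$ refers to the first orbit.
Let $j+1$ be cold for both orbits.
Then $|x_{j+1}|^d\leq s^3$, and $\Delta(x_{j+1}^\beta)$ and $\Delta(x_{j+1}^d)$ are $O(s^3|\Delta x_{j+1}|)$.
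Since $|1/p_j-1|\leq2|x_j|/p_j$, \eqref{eq:B} gives
\begin{align*}
(|x_j|+s)/p_j\leq(1+2s)|x_j|/p_j+s\leq(1+Cs)(|x_{j+2}|+s).
\end{align*}
Taking differences in \eqref{eq:A} and \eqref{eq:B}, we obtain
\begin{align*}
Q_{j+1}\leq Q_j+CsD_{j+1},\qquad D_{j+2}\leq(1+Cs)D_j+Cs(D_{j+1}+Q_j).
\end{align*}
So $\max(D_j,D_{j+1},Q_j)$ grows by a factor of at most $1+Cs$ at each step, and by a bounded factor in $\ell$ steps.
Its initial value is at most $C\ell^2(|\Delta x_0|+|\Delta x_1|)$.
\qed

\subsection{Entropy at small scales}
The preceding lemmas allow us to count orbits at a resolution which is a power of $\beta$.
It remains to bound the entropy hidden below this resolution.
Bounds of this type go back to Yomdin; see \cite{BLY14,BN18}.
We need explicit constants, so we prove an auxiliary version using Gromov's volume argument \cite{Gromov03} and the capacity of Bedford and Taylor \cite{BT82}.
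By an $(n,\varepsilon)$-ball we mean the set of points whose iterates $0,\ldots,n$ stay within $\varepsilon$ of those of a given centre.

\begin{lemma}\label{lem:tail}
Let $K\subset\C^2$ be compact and invariant under a map $F$.
Suppose that $F$ is holomorphic and $L$-Lipschitz, $L>1$, on the ball of radius $R$ about each point of $K$.
Let $0<2\varepsilon L<R$ and $\delta=\log L/\log(R/2\varepsilon)$.
If $K$ is covered by $e^{\rho n+o(n)}$ $(n,\varepsilon)$-balls centred in $K$, then the entropy of $F$ on $K$ is at most $\rho-2\log(1-\delta)$.
\end{lemma}

(Proof)\quad
Fix $a\in K$.
Let $D_n$ and $B_n$ be the open $(n,R)$-ball and $(n,2\varepsilon)$-ball about $a$ in $\C^2$.
The function
\begin{align*}
\psi_n(w)=\max_{0\leq j\leq n}\frac{\log(|F^jw-F^ja|/R)}{\log(R/2\varepsilon)}
\end{align*}
is negative and plurisubharmonic on $D_n$.
We have $B_n=\{\psi_n<-1\}$ and $\{\psi_n<-\delta\}\subset D_{n+1}$.
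Let $c_n$ be the supremum of $\int_{B_n}(dd^cv)^2$ over plurisubharmonic functions $v:D_n\to[-1,0]$.
The number $c_0$ is finite and independent of $a$.

Given such a $v$ on $D_{n+1}$, take $\max((1-\delta)v-\delta,\psi_n)$ on $D_{n+1}$ and $\psi_n$ on $D_n\setminus D_{n+1}$.
Since $\psi_n\geq-\delta$ off $D_{n+1}$, this defines a plurisubharmonic function $D_n\to[-1,0]$.
It equals $(1-\delta)v-\delta$ on the open set $B_n\supset B_{n+1}$.
Hence $(1-\delta)^2c_{n+1}\leq c_n$.

Now take $v=-1+\sum_{j=0}^n|F^jw-F^ja|^2/((n+1)R^2)$.
This shows that the graph $\{(w,Fw,\ldots,F^nw)\ |\ w\in B_n\}$ has volume at most $CR^4c_0(n+1)^2(1-\delta)^{-2n}$.
The graph is a closed analytic surface in a product of balls of radius $2\varepsilon$.
For $\eta<\varepsilon$, the orbits of $(n,\eta)$-separated points of the $(n,\varepsilon)$-ball about $a$ are the centres of disjoint Euclidean balls of radius $\eta/2$ in this product.
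By Lelong's inequality, each of these contains a volume at least $c\eta^4$ of the graph, independently of $n$.
So the number of separated points grows at an exponential rate of at most $-2\log(1-\delta)$, uniformly in $a$.
\qed

\subsection{The upper bound}
Fix $A>2$ and put $\varepsilon=\beta^{-A}$.
We assign a code to each orbit on the interval $I=[0,n+1]$.
Let $H$ be the set of its hits in $I$.
A \emph{chain} is a maximal interval which starts and ends in $H$ and all of whose gaps are short; it may be a single hit.
Let $J\subset I$ consist of the multiples of $\ell$, the endpoints of the chains, and the warm sites outside the chains.
The code records $H$, $J$, and the values $x_j$ and $x_{j+1}$ for $j\in J$, rounded to a grid of mesh $\varepsilon^2$.

\emph{Two orbits with the same code are close.}
On a chain, let $E$ be the maximum of $|\Delta x_j|$ over all sites, and $E'$ the maximum over the hits.
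By lemma \ref{lem:short}(b), the signs of the two orbits agree at the hits, and $E\leq CN(E'+e^{-\sqrt\beta})$.
At a hit $j$ in the interior of the chain, \eqref{eq:A} gives
\begin{align*}
\tfrac12\beta^{1/2}|\Delta x_j|\leq|\Delta t_j|=|\Delta(p_{j-1}p_j)|\leq CE.
\end{align*}
Hence $E'\leq\varepsilon^2+C\beta^{-1/2}E$, and therefore $E=O(N\varepsilon^2)$.

Next let $j\notin J$ lie outside the chains, and let $i$ be the last element of $J$ before $j$.
Then $j-i\leq\ell$, and the sites $i+1,\ldots,j$ are cold for both orbits.
Lemma \ref{lem:cold} gives $|\Delta x_j|=O(\ell^2\varepsilon^2)$.
Thus $|\Delta x_j|<\varepsilon/2$ throughout $I$.

\emph{The number of codes.}
By lemma \ref{lem:short}(a), the number of sets $H$ is at most $\zeta_N^{-n}e^{o(n)}$, where $\zeta_N\in(0,1)$ solves
\begin{align*}
\left(\frac{\zeta^{q-1}}{1-\zeta^q}+\frac{\zeta^{N+1}}{1-\zeta}\right)(1+\zeta^q)=1.
\end{align*}
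By \eqref{eq:gf}, $\zeta_N\to1/\lambda_q$ as $\beta\to\infty$.
The complement of the chains consists of intervals without hits, and all but at most two of them contain at least $N$ sites.
So lemma \ref{lem:short}(c) gives $|J|=O((n+N)/\ell)$.
For large $n$, the set $J$ and the rounded values can therefore be chosen in at most $\exp(CAn\ell^{-1}\log\beta)\leq\exp(CAn/\log\beta)$ ways.

\emph{Conclusion.}
By \eqref{eq:apriori}, the coordinates $(x_0,x_1)$ embed $K_\beta$ in the plane, where $\varphi$ becomes
\begin{align*}
F(x,y)=\left(y,\frac{x+y^d}{xy-1}\right).
\end{align*}
This map is holomorphic and $C\beta$-Lipschitz on the complex balls of radius $R=1/\beta$ about the points of $K_\beta$.
The orbits with a given code lie in one $(n,\varepsilon)$-ball.
Hence lemma \ref{lem:tail} applies with $\rho=-\log\zeta_N+CA/\log\beta$, and $\delta\to1/(A-1)$ as $\beta\to\infty$.
We obtain
\begin{align*}
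\limsup_{\beta\to\infty}h(\beta,1)\leq\log\lambda_q-2\log\left(1-\frac1{A-1}\right)
\end{align*}
along each parity.
Letting $A\to\infty$ and recalling section \ref{subsec:lower} completes the proof of proposition \ref{prop:limit}.
\qed

\section{Concluding remarks}\label{sec:CR}
For the equation \eqref{eq:main}, the algebraic entropy locates the onset of real chaos correctly at $\beta=5$, but it does not measure its strength.
The ratio of the real entropy to the algebraic one is asymptotic to $\log\lambda_q/\log\beta$.
For general rank 2 cluster algebras it does not locate the onset either, as the type $(2,3)$ already shows.

Several questions remain.
We have not determined $h(\beta,1)$ for any single $\beta\geq5$, and we do not know whether it is monotone along each parity.
For $\beta,\gamma\geq3$ our proof of positivity gives no explicit lower bound.
It would also be of interest to extend table \ref{tab:class} to acyclic cluster algebras of higher rank; in the skew-symmetric case their algebraic entropy is known \cite{IK24}.

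\end{document}
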